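\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Weighted empirical means with outliers: a short proof]
{A short proof of the Large Deviation Principle for weighted empirical
means with outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{A-\arabic{assump}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\f}{\mathbf{f}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cin}{C^{\mathbf{f}}_{\infty,\mathrm{in}}}
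\newcommand{\Cout}{C^{\mathbf{f}}_{\infty,\mathrm{out}}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inter}{int}

\begin{document}

\begin{abstract}
Ma\"{\i}da, Najim and P\'ech\'e proved a Large Deviation Principle (LDP)
for $L_n=\frac1n\sum_{i=1}^n\f(x_i^n)\cdot Z_i$, where the $Z_i$ are
i.i.d.\ random vectors with some exponential moments and a few of the
points $x_i^n$ may stay away from the support of their limiting
distribution. We give a short and self-contained proof of their theorem.
The lower bound comes from tilting all but finitely many of the variables
and letting the others be of order $n$. These operations form a convex
set on which the cost is convex, so that the Fenchel--Moreau theorem
identifies the rate function. No exponential approximation is needed,
and the LDP without outliers, an ingredient of the original proof,
becomes a special case.
\end{abstract}

\maketitle
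\noindent{\sl Math. Subj. Class.:} Primary 60F10, Secondary 52A41.

\section{Introduction}

\subsection*{The model}
Let $(Z_i)_{i\ge1}$ be independent random vectors in $\R^d$ with a common
law $P$. Let $(x_i^n,\ 1\le i\le n)$ be deterministic points of a metric
space $(\X,\rho)$ and let $\f:\X\to\R^{m\times d}$ be continuous. This
note is about the large deviations, at speed $n$, of
$$
L_n=\frac1n\sum_{i=1}^n\f(x_i^n)\cdot Z_i .
$$
The empirical distribution of the points is supposed to converge to a
probability measure $R$ with compact support $\Y$. This leaves room for
$o(n)$ points, the \emph{outliers}, to stay far from $\Y$. If the Laplace
transform of $Z_1$ is not finite everywhere, one outlier can be enough to
change the rate function. It then creates affine pieces, on which the
G\"artner--Ellis theorem does not provide the lower bound.

\subsection*{Motivations and related work}
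Outliers occur in quadratic forms of Gaussian processes (Bercu, Gamboa
and Rouault \cite{BGR}) and in spherical integrals (Guionnet and
Ma\"{\i}da \cite{GM}). In their absence, the LDP for $L_n$ is due to
Najim \cite{Naj}; for kernel weights, Vysotsky \cite{Vys} gave another
derivation, from a sample path LDP. The general theorem with outliers is
that of Ma\"{\i}da, Najim and P\'ech\'e \cite[Theorem 3.2]{MNP}. It was
used by Benaych-Georges, Guionnet and Ma\"{\i}da \cite{BGM} to study
extreme eigenvalues of deformed matrices.

The only proof of this theorem that we know of is the original one, which
treats the bulk and the outliers as two separate sums. The first is shown
to be exponentially equivalent to a sum covered by \cite{Naj}. For the
second, a convergent family of sets of weights is extracted, the weights
are discretized, and the discretization is removed by exponential
approximation and by Wijsman's theorem on epigraphical limits.

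The ingredients of our proof have clear antecedents. The change of
measure with an entropy cost is classical \cite{DZ}, and so is the
duality between entropy and log-Laplace transform
\cite[Proposition 1.4.2]{DE}. Letting one variable carry the deviation
attached to an outlier is the idea of \cite[Lemma 2.3]{MNP}, and our
upper bound is close to the one given in \cite{MNP} for the sum over
outliers. Identifying a convex rate function through its conjugate is the
method of Bahadur and Zabell \cite{BZ}, and of Cerf and Petit \cite{CP} in
their short proof of Cram\'er's theorem, which also uses truncation and
monotone convergence. In these two works convexity comes from cutting the
sum into identically distributed blocks, which cannot be done with an
outlier. Our contribution is to draw convexity instead from a set of
changes of measure that covers bulk and outliers together.

\subsection*{Presentation of the results}
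As in \cite{MNP}, the starting point is the behaviour of one variable.

\begin{assump}\label{A1}
There is $\alpha>0$ with $\E e^{\alpha|Z_1|}<\infty$, and the sequence
$(Z_1/n)$ obeys the LDP with a good rate function $I$.
\end{assump}

We work in the convex case, which is the setting of the main theorem of
\cite{MNP}, and we prove that theorem in full (Theorem \ref{main}). For
the lower bound we introduce \emph{scenarios}, each made of a bounded
tilt of $P$ and of finitely many values of order $n$ assigned to
outliers. Chebyshev's inequality shows that every scenario can be
realized at its natural cost. The least cost of reaching a point is a
convex function of this point, and two explicit families of scenarios
bound its conjugate from below. We never have to find an optimal
scenario, or to pass to the limit in a family of LDPs. Only textbook
convex analysis is quoted, and no large deviation theorem is used.

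\subsection*{Outline of the article}
Section \ref{sec:ldp} contains the theorem and its proof. In Section
\ref{sec:more} we deduce the two companion results of \cite{MNP}: the LDP
for the sum over outliers, and the description of the rate function by
subgradients and normal cones.

\section{The LDP for the empirical mean in the convex case}\label{sec:ldp}

\subsection{Notations}
Vectors carry the Euclidean norm and matrices the operator norm;
$\ba^T$ is the transpose of $\ba$. For $\phi:\R^k\to(-\infty,\infty]$ we
write $\dom\phi=\{\phi<\infty\}$ and
$\phi^*(z)=\sup_\lambda\{\la\lambda,z\ra-\phi(\lambda)\}$. The function
$\Delta(\cdot\mid A)$ equals $0$ on $A$ and $+\infty$ elsewhere, so that
$\Delta^*(z\mid A)=\sup_{\lambda\in A}\la\lambda,z\ra$. We shall use the
following facts \cite[Theorems 6.1, 10.1 and 12.2]{Roc}.
\begin{itemize}
\item[(C1)] If $A$ is convex and $0\in\inter A$, then
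$t\bar A\subset\inter A$ for $0\le t<1$.
\item[(C2)] A convex function is continuous on the interior of its domain.
\item[(C3)] (Fenchel--Moreau) If $\phi:\R^k\to(-\infty,\infty]$ is convex
and not identically $+\infty$, then
$\phi^{**}(z)=\sup_{\delta>0}\inf_{|z'-z|<\delta}\phi(z')$. In particular
$\phi^{**}=\phi$ if $\phi$ is lower semicontinuous, and
$\Delta^{**}(\cdot\mid A)=\Delta(\cdot\mid\bar A)$ if $A$ is convex and
non-empty.
\end{itemize}
We call $\ba_i^n=\f(x_i^n)$ the \emph{weights}, and set
$$
\Lambda(\theta)=\log\E e^{\la\theta,Z_1\ra},\qquad
\D_Z=\dom\Lambda,\qquad
\D_{\ba}=\{\lambda\in\R^m:\ \ba^T\lambda\in\D_Z\}.
$$
The function $\Lambda$ is convex and lower semicontinuous, it satisfies
$\Lambda(\theta)\ge\la\theta,\E Z_1\ra$, and $0\in\inter\D_Z$ by
(\ref{A1}).

The outliers are indexed by sets $C_n\subset\{1,\dots,n\}$. The inner
limit $\Cin$ of their weights consists of the limits of sequences
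$\ba^n_{i(n)}$ with $i(n)\in C_n$ for all large $n$. The outer limit
$\Cout$ consists of such limits along subsequences of $n$; it is a closed
set.

\subsection{A preliminary analysis: One outlier}
The example of \cite[Figure 1]{MNP} shows what a scenario should be. Let
$Z_i$ be the square of a standard Gaussian variable, so that $I(y)=y/2$
for $y\ge0$. Let all weights be $1$, except for one which is $3$. To bring
$L_n$ near $z>\frac32$, tilt the $n-1$ ordinary variables so that their
mean becomes $\frac32$, and ask the last one to be near $ny$, where
$3y=z-\frac32$. The costs are $\frac14-\frac12\log\frac32$ and $\frac y2$,
and their sum is
$$
\tfrac z6-\tfrac12\log\tfrac32
=\sup_{\lambda<1/6}\left\{\lambda z+\tfrac12\log(1-2\lambda)\right\},
$$
which matches the Chernoff bound. In general, duality will spare us the
search for the best combination.

\subsection{Assumptions and main result}
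The assumptions are numbered as in \cite{MNP}.

\begin{assump}\label{A2}
The rate function in (\ref{A1}) is $I=\Delta^*(\cdot\mid\D_Z)$.
\end{assump}

\begin{assump}\label{A3}
The set $\{\ba_i^n:\ i\in C_n,\ n\ge1\}$ is bounded.
\end{assump}

\begin{assump}\label{A4}
The sets $\bigcap_{\ba\in\Cin}\D_{\ba}$ and
$\bigcap_{\ba\in\Cout}\D_{\ba}$ are equal. We call this set $\D$, an
intersection over the empty family being $\R^m$.
\end{assump}

\begin{assump}\label{A5}
The measures $\frac1n\sum_{i=1}^n\delta_{x_i^n}$ converge weakly to a
probability measure $R$ with compact support $\Y$.
\end{assump}

Let $\mu$ be the image of $R$ under $\f$, and let
$$
\Gamma(\lambda)=\int\Lambda(\f(x)^T\lambda)\,R(dx)
=\int\Lambda(\ba^T\lambda)\,\mu(d\ba),\qquad\lambda\in\R^m .
$$
This function is convex, finite near $0$, and lower semicontinuous by
Fatou's lemma. Moreover $\Gamma(0)=0$.

\begin{theo}[Ma\"{\i}da, Najim and P\'ech\'e]\label{main}
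Suppose that (\ref{A1})--(\ref{A5}) hold and that
\begin{equation}\label{bulk}
\max_{i\notin C_n}\rho(x_i^n,\Y)\xrightarrow[n\to\infty]{}0 .
\end{equation}
Then $(L_n)$ obeys the LDP in $\R^m$ with the good rate function
\begin{align}
I_{\f}(z)&=\inf\{\Gamma^*(z_1)+\Delta^*(z_2\mid\D):\ z_1+z_2=z\}
\label{infconv}\\
&=\sup_{\lambda\in\D}\{\la\lambda,z\ra-\Gamma(\lambda)\}.\label{dual}
\end{align}
\end{theo}

\begin{rem}[On the assumptions]
The sets $C_n$ supplied by \cite[Proposition 3.1]{MNP}, read as sets of
indices, satisfy \eqref{bulk}. Hence Theorem \ref{main} contains
\cite[Theorem 3.2]{MNP} and the first part of \cite[Theorem 3.6]{MNP}. We
do not need $\X$ to be locally compact, nor $C_n$ to be non-empty or of
size $o(n)$.
\end{rem}

\begin{rem}[No outliers]
If every $C_n$ is empty, the proof below does not use the LDP for
$Z_1/n$. It gives the LDP with rate function $\Gamma^*$ under the moment
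condition, (\ref{A5}) and \eqref{bulk}. This is the result of \cite{Naj}
in the form on which \cite{MNP} relies.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
We start with two observations on the weights. By (\ref{A3}),
\eqref{bulk} and the compactness of $\Y$, every sequence
$\ba_{i_k}^{n_k}$ with $n_k\to\infty$ has a limit point in the compact set
$$
K_\infty=\f(\Y)\cup\Cout .
$$
Thus any neighbourhood of $K_\infty$ contains $\ba_1^n,\dots,\ba_n^n$ for
large $n$, and some closed ball $K$ contains all the weights. Next, the
empirical distribution of the weights converges weakly to $\mu$. If a
compact set $V$ contains $\ba_1^n,\dots,\ba_n^n$ for large $n$, it follows
that $\mu(V)=1$ and that
\begin{equation}\label{average}
\frac1n\sum_{i=1}^n\psi(\ba_i^n)\xrightarrow[n\to\infty]{}\int\psi\,d\mu
\qquad\text{for every continuous $\psi$ on $V$.}
\end{equation}

Set
$$
\Phi=\Gamma+\Delta(\cdot\mid\bar\D),\qquad J=\Phi^*,\qquad
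U=\inter\D\cap\inter\dom\Gamma .
$$
We prove the LDP with rate function $J$. Since $\Cout$ is bounded, the
convex set $\D$ is a neighbourhood of $0$, and so $0\in U$. If
$\lambda\in\dom\Phi$ and $0\le t<1$, then $t\lambda\in U$ by (C1), and
$\Gamma(t\lambda)\le t\Gamma(\lambda)$ by convexity. Letting $t\to1$ gives
\begin{equation}\label{J}
J(z)=\sup_{\lambda\in U}\{\la\lambda,z\ra-\Gamma(\lambda)\}
=\sup_{\lambda\in\D}\{\la\lambda,z\ra-\Gamma(\lambda)\}.
\end{equation}

The upper bound is Chernoff's.

\begin{lemma}\label{upper}
The function $J$ is a good rate function, and for every closed set $F$,
$$
\limsup_{n\to\infty}\frac1n\log\PP(L_n\in F)\le-\inf_FJ .
$$
\end{lemma}

\begin{proof}
Let $\eta\in U$ and write $\eta=t\lambda$ with $\lambda\in U$ and $0<t<1$.
We claim that $\ba^T\lambda\in\bar\D_Z$ for all $\ba\in K_\infty$. For
$\ba\in\Cout$, this holds because $\lambda\in\D$. For $\ba\in\f(\Y)$, note
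that $\Gamma(\lambda)<\infty$, so that the closed set
$\{x:\f(x)^T\lambda\in\bar\D_Z\}$ has full $R$-measure and therefore
contains $\Y$. By (C1) and (C2), the function
$\ba\mapsto\Lambda(\ba^T\eta)$ is then finite and continuous on a compact
neighbourhood of $K_\infty$, and \eqref{average} gives
$$
\frac1n\log\E e^{n\la\eta,L_n\ra}
=\frac1n\sum_{i=1}^n\Lambda\big((\ba_i^n)^T\eta\big)
\xrightarrow[n\to\infty]{}\Gamma(\eta).
$$
Fix $r\in\R$ and let $W_\eta=\{z:\la\eta,z\ra-\Gamma(\eta)>r\}$. By
Markov's inequality, $\limsup\frac1n\log\PP(L_n\in W_\eta)\le-r$. By
\eqref{J}, the union of the open sets $W_\eta$, $\eta\in U$, is $\{J>r\}$.
Those with $\eta=\pm\varepsilon e_j$, where $(e_j)$ is the canonical basis
and $\varepsilon>0$ is fixed and small, already cover the complement of a
compact box. Hence $\{J\le r\}$ is compact, and if $r<\inf_FJ$, finitely
many $W_\eta$ cover $F$. As $J\ge-\Gamma(0)=0$, the lemma follows.
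\end{proof}

We turn to the lower bound. A \emph{scenario} is a pair $s=(g,u)$, where
\begin{itemize}
\item[-] $g:K\times\R^d\to(0,\infty)$ is bounded and continuous, and
$\int g(\ba,y)\,P(dy)=1$ for every $\ba\in K$;
\item[-] $u:\Cin\to\R^d$ vanishes outside a finite set.
\end{itemize}
Its \emph{position} $M(s)$ and its \emph{cost} $c(s)$ are
\begin{align*}
M(s)&=z_g+\sum_{\bb}\bb\cdot u(\bb),
&&\text{where}\quad z_g=\iint(\ba\cdot y)\,g(\ba,y)\,P(dy)\,\mu(d\ba),\\
c(s)&=h_g+\sum_{\bb}I(u(\bb)),
&&\text{where}\quad h_g=\iint g\log g\;dP\,d\mu .
\end{align*}
The sums run over $\Cin$ and have finitely many non-zero terms, since
$I(0)=0$. Scenarios form a convex set, $M$ is affine, and $c$ is convex
because $I$ and $v\mapsto v\log v$ are. Moreover $c\ge0$ by Jensen's
inequality, and $c(1,0)=0$. Consequently
$$
H(z)=\inf\{c(s):\ M(s)=z\}
$$
is a convex function from $\R^m$ to $[0,\infty]$, not identically
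$+\infty$.

\begin{lemma}\label{scenario}
For every open set $O\subset\R^m$,
$$
\liminf_{n\to\infty}\frac1n\log\PP(L_n\in O)\ge-\inf_OH .
$$
\end{lemma}

\begin{proof}
Let $s=(g,u)$ be a scenario with $M(s)\in O$; we must bound the left-hand
side from below by $-c(s)$. Let $\bb_1,\dots,\bb_p$ be the points where
$u\ne0$, and let $y_j=u(\bb_j)$. By the definition of $\Cin$, there are
indices $i_j=i_j(n)$ with $\ba^n_{i_j}\to\bb_j$. They are distinct for
large $n$, because the $\bb_j$ are. Let $T_n$ be the set of the $n-p$
other indices, and define a probability measure $\QQ_n$ by
$$
\frac{d\QQ_n}{d\PP}=\prod_{i\in T_n}g(\ba_i^n,Z_i).
$$
Under $\QQ_n$, the vectors
$\big(\ba_i^n\cdot Z_i,\ \log g(\ba_i^n,Z_i)\big)$, $i\in T_n$, are
independent. Their second moments are uniformly bounded, since $K$, $g$
and $g\log^2g$ are bounded and $\E|Z_1|^2<\infty$. Their means are
$\psi(\ba_i^n)$, where
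$$
\psi(\ba)=\int\big(\ba\cdot y,\ \log g(\ba,y)\big)\,g(\ba,y)\,P(dy)
$$
is continuous on $K$ by dominated convergence. By \eqref{average}, in
which $p$ terms may be omitted,
$\frac1n\sum_{i\in T_n}\psi(\ba_i^n)\to(z_g,h_g)$. For $\varepsilon>0$,
Chebyshev's inequality therefore gives $\QQ_n(A_n)\to1$, where
$$
A_n=\Big\{\Big|\frac1n\sum_{i\in T_n}\ba_i^n\cdot Z_i-z_g\Big|<\varepsilon,
\quad\frac1n\sum_{i\in T_n}\log g(\ba_i^n,Z_i)<h_g+\varepsilon\Big\}.
$$
The second condition in $A_n$ bounds the density of $\QQ_n$, whence
$\PP(A_n)\ge e^{-n(h_g+\varepsilon)}\,\QQ_n(A_n)$.

Under $\PP$, the events $A_n$ and $\{|Z_{i_j}/n-y_j|<\varepsilon\}$,
$1\le j\le p$, are independent. On their intersection,
$$
|L_n-M(s)|\le\varepsilon+\sum_{j=1}^p
\big(\varepsilon|\ba^n_{i_j}|+|\ba^n_{i_j}-\bb_j|\,|y_j|\big),
$$
which forces $L_n\in O$ if $\varepsilon$ is small and $n$ is large. The
lower bound for $Z_1/n$ in (\ref{A1}) now gives
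$$
\liminf_{n\to\infty}\frac1n\log\PP(L_n\in O)
\ge-h_g-\varepsilon-\sum_{j=1}^pI(y_j)=-c(s)-\varepsilon,
$$
and we let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{conjugate}
We have $H^*\ge\Phi$.
\end{lemma}

\begin{proof}
Fix $\lambda\in\R^m$. Every scenario satisfies
$H^*(\lambda)\ge\la\lambda,M(s)\ra-c(s)$, and we apply this twice.

First take $u=0$ and, for $k\ge1$,
$$
g(\ba,y)=e^{\min(\la\lambda,\ba\cdot y\ra,\,k)-\ell_k(\ba)},
\qquad\text{where}\quad
\ell_k(\ba)=\log\E e^{\min(\la\lambda,\ba\cdot Z_1\ra,\,k)} .
$$
The function $\ell_k$ is finite and continuous on $K$, hence bounded, so
this is a scenario. Since
$\la\lambda,\ba\cdot y\ra-\log g(\ba,y)\ge\ell_k(\ba)$, we get
$H^*(\lambda)\ge\int\ell_k\,d\mu$. As $k\to\infty$, $\ell_k(\ba)$
increases to $\Lambda(\ba^T\lambda)$, and monotone convergence gives
$H^*(\lambda)\ge\Gamma(\lambda)$.

Now suppose that $\lambda\notin\bar\D$. Some $\bb\in\Cin$ satisfies
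$\bb^T\lambda\notin\bar\D_Z$, for otherwise (C1) and (\ref{A4}) would give
$t\lambda\in\D$ for all $0\le t<1$. Take $g=1$, and let $u$ equal $y$ at
$\bb$ and $0$ elsewhere. Optimizing over $y\in\R^d$, we obtain
$$
H^*(\lambda)\ge\la\lambda,z_g\ra+I^*(\bb^T\lambda)=+\infty,
$$
because $I^*=\Delta(\cdot\mid\bar\D_Z)$ by (\ref{A2}) and (C3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $O$ is open and $z\in O$, then (C3) and Lemma \ref{conjugate} give
$$
\inf_OH\le H^{**}(z)\le\Phi^*(z)=J(z).
$$
With Lemmas \ref{upper} and \ref{scenario}, this proves the LDP with the
good rate function $J$, which equals \eqref{dual} by \eqref{J}.

It remains to compare $J$ with the convex function $I_{\f}$ defined by
\eqref{infconv}. Both $\Gamma^*$ and $\Delta^*(\cdot\mid\D)$ are
non-negative and lower semicontinuous, and $\Gamma^*$ has compact level
sets since $\Gamma$ is finite near $0$. Extracting convergent subsequences
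in $z_1$ thus shows that the infimum in \eqref{infconv} is attained and
that $I_{\f}$ is lower semicontinuous. Taking the suprema over $z_1$ and
$z_2$ separately, we find
$I_{\f}^*=\Gamma^{**}+\Delta^{**}(\cdot\mid\D)=\Phi$. Hence
$I_{\f}=\Phi^*=J$ by (C3).
\end{proof}

\section{The partial mean and the rate function}\label{sec:more}

\subsection{The LDP for the partial mean $\pi_n$}
The next statement is \cite[Theorem 2.2]{MNP}, where it is a step towards
the main theorem.

\begin{coro}
Suppose that (\ref{A1})--(\ref{A4}) hold and that
$\mathrm{card}(C_n)/n\to0$. Then
$\pi_n=\frac1n\sum_{i\in C_n}\f(x_i^n)\cdot Z_i$ obeys the LDP with the
good rate function $\Delta^*(\cdot\mid\D)$.
\end{coro}

\begin{proof}
Apply Theorem \ref{main} in the space $\R^{m\times d}$, with the identity
map in place of $\f$, to the points equal to $\ba_i^n$ for $i\in C_n$ and
to $0$ for $i\notin C_n$. Then $R=\delta_0$ and $\Gamma=0$, so that
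\eqref{dual} is $\Delta^*(\cdot\mid\D)$.
\end{proof}

\subsection{Optimal decompositions for $I_{\f}$}
For a convex function $\phi$, the relation $z\in\partial\phi(\lambda)$
means that $\phi(\lambda)+\phi^*(z)=\la\lambda,z\ra$. For
$\lambda\in\bar\D$, the normal cone $N_{\bar\D}(\lambda)$ is the set of
all $z$ with $\Delta^*(z\mid\D)=\la\lambda,z\ra$. We recover the second
part of \cite[Theorem 3.6]{MNP}.

\begin{coro}
In the setting of Theorem \ref{main}, let $z$ lie in the relative interior
of $\dom I_{\f}$. Then there are $\lambda\in\dom\Gamma\cap\bar\D$,
$z_1\in\partial\Gamma(\lambda)$ and $z_2\in N_{\bar\D}(\lambda)$ with
$z=z_1+z_2$. Every such triple satisfies
$I_{\f}(z)=\Gamma^*(z_1)+\Delta^*(z_2\mid\D)$.
\end{coro}

\begin{proof}
Whenever $\lambda\in\dom\Gamma\cap\bar\D$ and $z=z_1+z_2$, we have
\begin{equation}\label{gap}
\la\lambda,z\ra-\Gamma(\lambda)\le I_{\f}(z)
\le\Gamma^*(z_1)+\Delta^*(z_2\mid\D).
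\end{equation}
The difference between the outer terms is
$$
\big[\Gamma(\lambda)+\Gamma^*(z_1)-\la\lambda,z_1\ra\big]
+\big[\Delta^*(z_2\mid\D)-\la\lambda,z_2\ra\big].
$$
Both brackets are non-negative, and they both vanish exactly when
$z_1\in\partial\Gamma(\lambda)$ and $z_2\in N_{\bar\D}(\lambda)$. This
proves the last assertion. A proper convex function has a subgradient at
each point of the relative interior of its domain
\cite[Theorem 23.4]{Roc}. Choose $\lambda\in\partial I_{\f}(z)$ and a
minimizer $(z_1,z_2)$ in \eqref{infconv}. Since $I_{\f}^*=\Phi$, we have
$\lambda\in\dom\Gamma\cap\bar\D$, and both inequalities in \eqref{gap} are
equalities. The two brackets therefore vanish.
\end{proof}

\end{document}
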